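\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Bernstein numbers of Sobolev-Lorentz embeddings]{Sharp order of Bernstein numbers of Sobolev-Lorentz embeddings with $\alpha$-homogeneous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The order of the Bernstein numbers of the critical embedding $V^mL^{p,q}(\Sigma,\mu)\to L^{p^*,r}(\Sigma,\mu)$, where $\Sigma$ is an open convex cone carrying a homogeneous weight, is determined for derivatives of any order $m$ and for all $0<q\le r\le\infty$ (with $q=1$ when $p=1$). It is given by an explicit formula in terms of $1/q-1/r$ and the distribution of the weight, and it may contain logarithmic factors. Without a weight, the order is $n^{-\min\{m/d,\,1/q-1/r\}}$, which closes the gap in the estimates of Chuah, Lang, and Yao. When $q=r$, the Bernstein numbers equal the norm, and in the normed case so do all strict $s$-numbers. The embedding is maximally non-compact for $r<\infty$, and it is shown that this can fail for $r=\infty$.
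\end{abstract}

\maketitle

\section{Introduction}

Sobolev embeddings with a critical exponent can fail to be compact to very different degrees. The (ball) measure of non-compactness seldom tells these degrees apart, because it is usually equal to the norm (see~\cite{LMOP}). The Bernstein numbers $b_n$ are more sensitive. They measure how well an embedding can be inverted on an $n$-dimensional subspace, and they may tend to zero even though the embedding is not compact (see Section~\ref{sec:prel} for definitions).

The closest earlier results are the following.
\begin{enumerate}[(a)]
\item Bourgain and Gromov \cite{BG} proved that the Bernstein numbers of $W^{1,1}\to L^{d/(d-1)}$ on a cube tend to zero. On bounded domains, Lang and Mihula \cite{LM23} found their order, $n^{-m/d}$, for $W^{m,p}_0\to L^{p^*}$, and showed that they do not decay when the target is $L^{p^*,p}$ (see also~\cite{LM25}).
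\item Gurka, Lang, and Mihula \cite{GLM} treated the first-order embedding $V^1L^{p,q}\to L^{p^*,q}$, $1\le q\le p$, on convex cones with homogeneous weights. They computed its norm and proved that its Bernstein numbers and its measure of non-compactness are equal to the norm.
\item Chuah, Lang, and Yao \cite{CLY} considered the unweighted embedding $W^m_0L^{p,q}(\Omega)\to L^{p^*,r}(\Omega)$. They showed that it is not strictly singular for $q=r$, and that, for $q<r$ and every $\eps>0$,
\begin{equation}\label{eq:CLY}
c\,n^{-(\frac1q-\frac1r)}\le b_n\le C_\eps\, n^{-\min\{\frac1{p+\eps},\frac1q\}(1-\max\{\frac qr,\frac p{p^*}+\eps\})}.
\end{equation}
These bounds meet only when $q>p$ and $q/r>p/p^*$.
\end{enumerate}

In this paper, we find the order of the Bernstein numbers in a setting that covers both (b) and (c). We study the embedding
\begin{equation}\label{eq:E}
E\colon V^mL^{p,q}(\Sigma,\mu)\to L^{p^*,r}(\Sigma,\mu),\qquad p^*=\frac{Dp}{D-mp}.
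\end{equation}
Here $\Sigma\subseteq\R^d$ is an open convex cone, $\mathrm d\mu=w\dd x$, and $D=d+\alpha$. The weight $w$ is either $\alpha$-homogeneous with $w^{1/\alpha}$ concave, or identically $1$ (and then $\alpha=0$). The parameters satisfy
\begin{equation}\label{eq:par}
m\in\N,\quad 1\le p<D/m,\quad 0<q\le r\le\infty,\quad q=1\text{ if }p=1.
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:intro}
b_n(E)\approx\max_{1\le N\le n}\Big(\frac Nn\Big)^{\frac1q-\frac1r}\big(N\omega(N)\big)^{-\frac mD},
\end{equation}
where $\omega$ is the nondecreasing rearrangement of $w(\cdot+x_0)$ on $\Sigma$, for a fixed $x_0\in\Sigma$. In the unweighted case, \eqref{eq:intro} replaces \eqref{eq:CLY} with
\[
b_n\approx n^{-\min\{\frac md,\,\frac1q-\frac1r\}}
\]
for all parameters and all open sets $\Omega$ (Remark~\ref{rem:domains}). For $q=r$, we extend the identity $b_n(E)=\|E\|$ of \cite{GLM} to all $m$ and $q$. When $1\le q=r\le p$, we prove it for all strict $s$-numbers, not only the injective ones (Theorem~\ref{thm:exact}).

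We add three comments. First, the order in \eqref{eq:intro} depends on the cone and the weight only through $D$ when $1/q-1/r\le m/D$. Otherwise it reflects the way in which $w$ vanishes on $\partial\Sigma$. For instance, logarithmic factors appear for the weight $x_1\cdots x_d$ (Corollary~\ref{cor:examples}). Second, we do not obtain the exact values of $b_n(E)$ for $q<r$. We prove that $b_n(E)\ge n^{1/r-1/q}\|E\|$ and that $n^{1/q-1/r}b_n(E)$ has a limit in $(0,\infty]$, but the inequality can be strict (Remark~\ref{rem:sphere}). Third, $E$ is maximally non-compact if $r<\infty$ or if $\Sigma$ contains a line. In the remaining case we treat only $m=p=q=1$, $\alpha>0$, where maximal non-compactness fails (Proposition~\ref{prop:weak}).

The upper bound combines several known ideas. Truncating $u$ at the levels $u^*(2^k)$ goes back to Maz'ya's truncation method and to Tartar \cite{T}. The Borsuk--Ulam theorem is a standard link between Bernstein widths and continuous nonlinear approximation \cite{DHM,DKLT}. Sharing $n$ parameters among the levels in proportion to their $\ell_q$ mass is familiar from best $n$-term approximation (cf.~\cite{HS}). What is new here is a Sobolev inequality whose constant improves under $O(n)$ nonlinear conditions, selected according to the function itself. It needs no wavelets, and so it applies equally to degenerate weights and to $p=1$.

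Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:emb} contains the improved Sobolev inequality (Theorem~\ref{thm:constraints}). In Section~\ref{sec:bern}, we deduce the upper bound in \eqref{eq:intro}, prove the lower bound, and compute the exact values mentioned above.

\section{Preliminaries}\label{sec:prel}

All vector spaces are real. The constants in $\lesssim$ and $\approx$ may depend on $\Sigma$, $w$, $x_0$, and the parameters in \eqref{eq:par}, but on nothing else. We write $B(x,\rho)$ for the open Euclidean ball, $B_\rho=B(0,\rho)$, and $|A|$ for the Lebesgue measure of $A$.

\subsection*{Cone and weight}
Let $d\ge2$, and let $\Sigma\subseteq\R^d$ be a nonempty open convex cone with vertex at the origin. We assume one of the following:
\begin{itemize}
\item $\alpha>0$, and $w\colon\overline\Sigma\to[0,\infty)$ is continuous, $\alpha$-homogeneous, not identically zero, and such that $w^{1/\alpha}$ is concave;
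\item $\alpha=0$ and $w\equiv1$, in which case $\Sigma=\R^d$ is allowed.
\end{itemize}
Set $\mu(A)=\int_{A\cap\Sigma}w\dd x$ and $D=d+\alpha$, so that $\mu(\kappa A)=\kappa^D\mu(A)$ for $\kappa>0$. The weight is positive in $\Sigma$. Since a concave $1$-homogeneous function is superadditive,
\begin{equation}\label{eq:mono}
w(x+y)\ge w(x)\qquad\text{for }x\in\Sigma,\ y\in\overline\Sigma.
\end{equation}
In particular,
\begin{equation}\label{eq:segment}
w((1-t)x+ty)\ge t^\alpha w(y)\qquad\text{for }x,y\in\Sigma,\ t\in(0,1].
\end{equation}
Taking $t=1/2$ and changing variables, we get
\begin{equation}\label{eq:doubling}
\mu(B(x,\rho))\le2^D\mu(B(x,\rho/2))\qquad\text{for }x\in\Sigma,\ \rho>0.
\end{equation}
If $\Sigma$ contains a line with direction $z$, then $\pm z\in\overline\Sigma$. By \eqref{eq:mono}, both $\Sigma$ and $w$ are then invariant under translations by multiples of $z$.

Fix $x_0$ such that $\overline{B(x_0,1)}\subseteq\Sigma$, and define
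\[
S_\tau=\{x\in\Sigma:w(x+x_0)\le\tau\},\qquad \omega(t)=\inf\{\tau>0:|S_\tau|\ge t\},\quad t>0.
\]
The function $\omega$ is finite and nondecreasing, and $\omega\ge w(x_0)>0$. For $\kappa\ge1$, \eqref{eq:mono} gives $\kappa S_\tau\subseteq S_{\kappa^\alpha\tau}$. Hence
\begin{equation}\label{eq:omega}
\omega(\lambda t)\le\lambda^{\alpha/d}\omega(t)\qquad\text{for }\lambda\ge1,\ t>0.
\end{equation}
For $N,n\in\N$ and $\gamma\ge0$, we set
\begin{equation}\label{eq:Phi}
\delta_N=\big(N\omega(N)\big)^{-1/D},\qquad \Phi_{\gamma,m}(n)=\max_{1\le N\le n}\Big(\frac Nn\Big)^\gamma\delta_N^m.
\end{equation}
Then $N^{-1/d}\lesssim\delta_N\lesssim N^{-1/D}$ and $\Phi_{\gamma,m}=(\Phi_{\gamma/m,1})^m$. Moreover, $n^\gamma\Phi_{\gamma,m}(n)$ is nondecreasing in $n$.

\subsection*{Lorentz spaces}
For a scalar- or vector-valued measurable function $f$ on $\Sigma$, let $f_*(\tau)=\mu(\{|f|>\tau\})$ and $f^*(t)=\inf\{\tau>0:f_*(\tau)\le t\}$. For $0<\sigma<\infty$ and $0<q\le\infty$, the space $L^{\sigma,q}(\Sigma,\mu)$ is defined by the quasinorm
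\begin{equation}\label{eq:lorentz}
\|f\|_{\sigma,q}=\|t^{\frac1\sigma-\frac1q}f^*(t)\|_{L^q(0,\infty)}=\Big(\sigma\int_0^\infty\tau^{q-1}f_*(\tau)^{\frac q\sigma}\dd\tau\Big)^{\frac1q}.
\end{equation}
For $q=\infty$, the last expression is replaced by $\sup_\tau\tau f_*(\tau)^{1/\sigma}$. This is a norm if $1\le q\le\sigma$. We have $\|f\|_{\sigma,r}\lesssim\|f\|_{\sigma,q}$ for $q\le r$, and
\begin{equation}\label{eq:discrete}
\|f\|_{\sigma,q}\approx\|\{2^{k/\sigma}f^*(2^k)\}_{k\in\Z}\|_{\ell_q}.
\end{equation}
The inequality $(f+g)^*(t)\le f^*((1-\theta)t)+g^*(\theta t)$, $\theta\in(0,1)$, yields $\|f+g\|_{\sigma,q}\le(1+\eps)\|f\|_{\sigma,q}+C_\eps\|g\|_{\sigma,q}$ for every $\eps>0$. Therefore the quasinorm is uniformly continuous on bounded sets. The dilations
\[
\Lambda^\sigma_\kappa f(x)=\kappa^{D/\sigma}f(\kappa x),\qquad\kappa>0,
\]
are isometries of $L^{\sigma,q}(\Sigma,\mu)$. We will also use that convolution with $\{2^{-c|k|}\}_{k\in\Z}$, $c>0$, is bounded on $\ell_q(\Z)$ for every $0<q\le\infty$.

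\subsection*{Sobolev-Lorentz spaces}
Let $\DD^m$ be the space of restrictions to $\Sigma$ of functions from $\mathcal C^m_c(\R^d)$. The space $V^mL^{p,q}(\Sigma,\mu)$ is the completion of $\DD^m$ with respect to $\|\nabla^mu\|_{p,q}$, where $\nabla^mu$ is the vector of all derivatives of order $m$. The operator $E$ in \eqref{eq:E} is the continuous extension of the inclusion of $\DD^m$ in $L^{p^*,r}(\Sigma,\mu)$. Its boundedness is known in the Banach range (see~\cite{D,GLM}), and it follows for all parameters by iterating Theorem~\ref{thm:constraints}(i). Note that
\begin{equation}\label{eq:scale}
\nabla^m\Lambda^{p^*}_\kappa u=\Lambda^p_\kappa\nabla^mu.
\end{equation}

\subsection*{Bernstein numbers, $s$-numbers, and measure of non-compactness}
Let $T\colon X\to Y$ be a bounded linear operator between quasi-Banach spaces. Its \emph{$n$th Bernstein number} is
\[
b_n(T)=\sup_{\substack{X_n\subseteq X\\ \dim X_n=n}}\ \inf_{x\in X_n\setminus\{0\}}\frac{\|Tx\|_Y}{\|x\|_X}.
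\]
The sequence $b_n(T)$ is nonincreasing, and $b_1(T)=\|T\|$. For $T=E$, it suffices to take subspaces of $\DD^m$, as one sees by perturbing a basis and using the uniform continuity of the quasinorms. The operator $T$ is \emph{finitely strictly singular} if $b_n(T)\to0$, and \emph{strictly singular} if it is not bounded from below on any infinite-dimensional subspace.

The \emph{measure of non-compactness} $\beta(T)$ is the infimum of those $\rho$ for which the image of the unit ball can be covered by finitely many balls of radius $\rho$. Always $\beta(T)\le\|T\|$, and $T$ is \emph{maximally non-compact} if equality holds.

For operators between Banach spaces, we consider strict $s$-numbers in the sense of Pietsch \cite{P}. We only need the following axioms:
\begin{equation}\label{eq:axioms}
\begin{gathered}
s_n(T)\le\|T\|,\qquad s_n(S+T)\le s_n(S)+\|T\|,\\
s_n(PTR)\le\|P\|\,s_n(T)\,\|R\|,\qquad s_n(\mathrm{Id}_X)=1\ \text{ if }\dim X\ge n.
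\end{gathered}
\end{equation}

\subsection*{Systems of constraints}
Let $X$ be a finite-dimensional space and $L\in\N$. By a \emph{system of constraints of order $L$} on $X$ we mean a family of pairs $(U_i,\ell_i)$ such that
\begin{itemize}
\item each $U_i$ is an open subset of $X\setminus\{0\}$, and $U_i=-U_i$;
\item each $\ell_i\colon X\to\R$ is continuous and odd;
\item every $u\in X$ belongs to $U_i$ for at most $L$ indices $i$.
\end{itemize}
A vector $u$ \emph{obeys} the system if $\ell_i(u)=0$ whenever $u\in U_i$. Pulling a system back by a linear map preserves its order, and the union of systems of orders $L_1$ and $L_2$ has order $L_1+L_2$.

\section{Sobolev-Lorentz inequality under constraints}\label{sec:emb}

We begin with the geometric meaning of $\delta_N$. Up to a constant, it is the largest common radius of $N$ disjoint balls of total measure one.

\begin{prop}\label{prop:packing}
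For $N\in\N$ and $\rho>0$,
\[
\inf\Big\{\sum_{i=1}^N\mu(B(x_i,\rho)):x_1,\dots,x_N\in\Sigma,\ |x_i-x_j|\ge2\rho\text{ for }i\ne j\Big\}\approx\Big(\frac\rho{\delta_N}\Big)^D.
\]
\end{prop}

\begin{proof}
By homogeneity, we may take $\rho=1$, and the right-hand side is then $N\omega(N)$. Let $x\in\Sigma$ and $y\in B(x,1)\cap\Sigma$. The vector $z=x_0+x-y$ lies in $\Sigma$, and we have $x+x_0=y+z$ and $2(x+x_0)=(y+x_0)+(x+z)$. By \eqref{eq:mono},
\begin{equation}\label{eq:local}
w(y)\le w(x+x_0)\qquad\text{and}\qquad w(y+x_0)\le2^\alpha w(x+x_0).
\end{equation}
Fix $\theta\in(0,1)$ with $B(2\theta x_0,\theta)\subseteq B_1$. For $|\xi|<1$, the point
\[
x+2\theta x_0+\theta\xi=\theta(x+x_0)+(1-\theta)x+\theta(x_0+\xi)
\]
lies in $B(x,1)\cap\Sigma$, and the weight there is at least $\theta^\alpha w(x+x_0)$. Hence
\begin{equation}\label{eq:ball}
\mu(B(x,1))\approx w(x+x_0)\qquad\text{and}\qquad|B(x,1)\cap\Sigma|\ge c_0=\theta^d|B_1|.
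\end{equation}

Let $x_1,\dots,x_N$ be admissible points, ordered so that $w(x_i+x_0)$ is nondecreasing, and let $k=\lceil N/2\rceil$. By \eqref{eq:local}, the disjoint sets $B(x_i,1)\cap\Sigma$, $1\le i\le k$, are contained in $S_\tau$ with $\tau=2^\alpha w(x_k+x_0)$. Thus $\omega(c_0N/2)\le\tau$. Summing over $i\ge k$ and using \eqref{eq:ball} and \eqref{eq:omega}, we obtain $\sum_i\mu(B(x_i,1))\gtrsim N\omega(N)$.

Conversely, let $\tau=2\omega(N|B_2|)$. Since $|S_\tau|\ge N|B_2|$, fewer than $N$ balls of radius $2$ cannot cover $S_\tau$. So we can successively choose $N$ admissible points in $S_\tau$. For these points, $\sum_i\mu(B(x_i,1))\lesssim N\tau\lesssim N\omega(N)$.
\end{proof}

The following Poincar\'e inequality is standard. We include the short proof.

\begin{prop}\label{prop:poincare}
Let $Q\subseteq\Sigma$ be a bounded open convex set, and let $v$ be Lipschitz on $Q$. If $\int_Qv\dd\mu=0$, or if $\mu(Q\cap\{v\ne0\})\le\mu(Q)/2$, then
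\[
\int_Q|v|\dd\mu\le2^{D+1}\diam Q\int_Q|\nabla v|\dd\mu.
\]
\end{prop}

\begin{proof}
Under either assumption,
\begin{align*}
\frac{\mu(Q)}2\int_Q|v|\dd\mu&\le\int_Q\int_Q|v(x)-v(y)|\dd\mu(y)\dd\mu(x)\\
&\le\diam Q\int_0^1\int_Q\int_Q|\nabla v((1-t)x+ty)|\dd\mu(y)\dd\mu(x)\dd t.
\end{align*}
For $t\ge1/2$ and fixed $x$, substitute $z=(1-t)x+ty$. By \eqref{eq:segment}, the innermost integral is at most $2^D\int_Q|\nabla v|\dd\mu$. The case $t<1/2$ is symmetric.
\end{proof}

We now come to the central estimate of the paper.

\begin{thm}\label{thm:constraints}
Assume \eqref{eq:par} with $m=1$, and set $\gamma=1/q-1/r$.
\begin{enumerate}[(i)]
\item For every $u\in\DD^1$, we have $\|u\|_{p^*,q}\lesssim\|\nabla u\|_{p,q}$.
\item Let $q<r$ and $n\in\N$. On every finite-dimensional subspace $X\subseteq\DD^1$ there is a system of constraints of order $2n$ such that
\[
\|u\|_{p^*,r}\lesssim\Phi_{\gamma,1}(n)\,\|\nabla u\|_{p,q}
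\]
for every $u\in X$ that obeys it. The constant is independent of $n$ and $X$.
\end{enumerate}
\end{thm}

\begin{proof}
For $u\in\DD^1$ and $k\in\Z$, define
\begin{gather*}
a_k=u^*(2^k),\qquad G_k=\{|u|>a_{k+1}\},\qquad A_k=\{a_{k+1}<|u|<a_k\},\\
v_k=\sgn u\cdot\big(\min\{|u|,a_k\}-a_{k+1}\big)_+,\qquad h_k=2^{k(\frac1p-1)}\int_{A_k}|\nabla u|\dd\mu.
\end{gather*}
The function $v_k$ is Lipschitz and vanishes outside $G_k$, and $|\nabla v_k|=|\nabla u|\chi_{A_k}$ a.e. Moreover, $\mu(G_k)\le2^{k+1}$ and $\mu(\{|u|\ge a_k\})\ge2^k$. Hence
\begin{equation}\label{eq:layer}
2^k(a_k-a_{k+1})\le\int_\Sigma|v_k|\dd\mu.
\end{equation}
Since $a_k=0$ for large $k$, we can write
\[
2^{k/p^*}a_k=\sum_{i\ge k}2^{(k-i)/p^*}\,2^{i/p^*}(a_i-a_{i+1}).
\]
By \eqref{eq:discrete}, it follows that
\begin{equation}\label{eq:target}
\|u\|_{p^*,r}\lesssim\|\{2^{k/p^*}(a_k-a_{k+1})\}\|_{\ell_r}.
\end{equation}
There is also a constant $C_0$, independent of $u$, such that
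\begin{equation}\label{eq:source}
\|\{h_k\}\|_{\ell_q}\le C_0\|\nabla u\|_{p,q}.
\end{equation}
For $p=q=1$, this holds because the sets $A_k$ are disjoint. For $p>1$, it follows from \eqref{eq:discrete} and
\[
h_k\le2^{k(\frac1p-1)}\int_0^{2^{k+1}}(\nabla u)^*(t)\dd t\le\sum_{i\le k}2^{(i-k)(1-\frac1p)}\,2^{i/p}(\nabla u)^*(2^i).
\]

Next, we introduce partitions of $\Sigma$ that do not depend on $u$. Given $\rho>0$, take a maximal set $Z\subseteq\Sigma$ of points with mutual distances at least $2\rho$. Let $\QQ(\rho)$ consist of the Voronoi cells
\[
Q_z=\{x\in\Sigma:|x-z|<|x-z'|\text{ for all }z'\in Z\setminus\{z\}\},\qquad z\in Z.
\]
They are open, convex, and disjoint, and they cover $\Sigma$ up to a null set. Furthermore, $B(z,\rho)\cap\Sigma\subseteq Q_z\subseteq B(z,2\rho)$. For $k\in\Z$ and integers $j\ge0$, set
\[
\QQ_{k,j}=\QQ\big(K2^{k/D}\delta_{2^j}\big).
\]
By Proposition~\ref{prop:packing}, we can fix the constant $K$ so large that, for all $k$ and $j$, any $2^j$ cells of $\QQ_{k,j}$ have total measure greater than $2^{k+2}$.

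Call a cell $Q\in\QQ_{k,j}$ \emph{heavy} for $u$ if $\mu(Q\cap G_k)>\mu(Q)/2$. The heavy cells have total measure at most $2\mu(G_k)\le2^{k+2}$. Therefore
\begin{equation}\label{eq:count}
\text{fewer than $2^j$ cells of $\QQ_{k,j}$ are heavy for $u$.}
\end{equation}
Suppose that, for some $k$ and $j$,
\begin{equation}\label{eq:means}
\int_Qv_k\dd\mu=0\qquad\text{for every heavy }Q\in\QQ_{k,j}.
\end{equation}
Then Proposition~\ref{prop:poincare} applies to $v_k$ on every cell of $\QQ_{k,j}$, heavy or not. Summing over the cells, we get
\[
\int_\Sigma|v_k|\dd\mu\lesssim2^{k/D}\delta_{2^j}\int_{A_k}|\nabla u|\dd\mu.
\]
Together with \eqref{eq:layer} and $1/p^*=1/p-1/D$, this gives
\begin{equation}\label{eq:level}
2^{k/p^*}(a_k-a_{k+1})\lesssim\delta_{2^j}h_k.
\end{equation}
For $j=0$, condition \eqref{eq:means} is void by \eqref{eq:count}. Thus (i) follows from \eqref{eq:target} with $r=q$, \eqref{eq:level}, and \eqref{eq:source}.

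We turn to (ii), where $q<\infty$. For $u\ne0$, set $\eta_k=h_k/(C_0\|\nabla u\|_{p,q})$, so that $\sum_k\eta_k^q\le1$. For $k\in\Z$, $j\ge0$, and $Q\in\QQ_{k,j}$, define
\begin{align*}
U_{k,j,Q}&=\{u\in X\setminus\{0\}:2^j<n\eta_k^q\text{ and $Q$ is heavy for $u$}\},\\
\ell_{k,j,Q}(u)&=\int_Qv_k\dd\mu.
\end{align*}
The sets $U_{k,j,Q}$ are symmetric, and the functions $\ell_{k,j,Q}$ are odd. Convergence in $X$ implies uniform convergence of $u$ and $\nabla u$. Since $|u^*-\tilde u^*|\le\sup|u-\tilde u|$, the numbers $a_k$ depend continuously on $u$. So do $v_k$, in the uniform norm, and $\ell_{k,j,Q}$. The sets $G_k$ and $A_k$ are defined by strict inequalities, so Fatou's lemma shows that $\mu(Q\cap G_k)$ and $h_k$ are lower semicontinuous in $u$. As $\|\nabla u\|_{p,q}$ is continuous, $U_{k,j,Q}$ is open. By \eqref{eq:count}, the number of triples $(k,j,Q)$ with $u\in U_{k,j,Q}$ is at most
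\[
\sum_{k\in\Z}\ \sum_{j\ge0,\ 2^j<n\eta_k^q}2^j\le\sum_{k\in\Z}2n\eta_k^q\le2n.
\]
We have thus defined a system of constraints of order $2n$.

Finally, let $u\ne0$ obey this system. For each $k$, let $j_k$ be the largest $j\ge0$ with $2^j<n\eta_k^q$, and let $j_k=0$ if there is no such $j$. Then \eqref{eq:means} holds with $j=j_k$, and $N_k=2^{j_k}$ satisfies
\[
1\le N_k\le n\qquad\text{and}\qquad N_k\ge n\eta_k^q/2.
\]
If $\eta_k>0$, the definition \eqref{eq:Phi} and the identity $1-q\gamma=q/r$ give
\[
\delta_{N_k}\eta_k\le\Phi_{\gamma,1}(n)\Big(\frac n{N_k}\Big)^\gamma\eta_k\le2^\gamma\Phi_{\gamma,1}(n)\,\eta_k^{q/r}.
\]
Hence $\|\{\delta_{N_k}\eta_k\}\|_{\ell_r}\le2^\gamma\Phi_{\gamma,1}(n)$, also when $r=\infty$. The assertion follows from \eqref{eq:target} and \eqref{eq:level}.
\end{proof}

\section{Quantitative description of the non-compactness}\label{sec:bern}

Two more auxiliary results are needed. The first shows that a system of constraints of order $L$ restricts a space no more than $L$ linear equations do.

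\begin{prop}\label{prop:borsuk}
If $L<\dim X<\infty$, then every system of constraints of order $L$ on $X$ is obeyed by a nonzero vector.
\end{prop}

\begin{proof}
Fix a Euclidean norm on $X$, and suppose that the claim fails. Then the open sets $U_i\cap\{\ell_i\ne0\}$ cover the unit sphere. Choose a finite subcover and label it by $i=1,\dots,M$. The map
\[
F(u)=\sum_{i=1}^M\operatorname{dist}(u,X\setminus U_i)\,\ell_i(u)\,(1,i,\dots,i^{L-1})\in\R^L
\]
is continuous and odd. At each point of the sphere, at least one and at most $L$ of the coefficients are nonzero. Any $L$ or fewer of the vectors $(1,i,\dots,i^{L-1})$ are linearly independent. So $F$ has no zero on the sphere, which contradicts the Borsuk--Ulam theorem.
\end{proof}

The second says that well-separated dilations add up almost isometrically, as in $\ell_q$. Related constructions appear in \cite{CLY,GLM,LM23}. The phrase ``$\{\kappa_j\}$ increases fast enough'' means that each $\kappa_j$ exceeds a threshold depending on the preceding terms. Hence one sequence can serve finitely many applications of the proposition.

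\begin{prop}\label{prop:dilations}
Let $0<\sigma<\infty$, $0<q\le\infty$, and $\eps>0$. Let $\mathcal F$ be a finite-dimensional space of bounded measurable functions, scalar- or vector-valued, with bounded supports. If $\{\kappa_j\}_{j=1}^\infty$ increases fast enough, then
\[
\frac1{1+\eps}\big\|\{\|f_j\|_{\sigma,q}\}\big\|_{\ell_q}\le\Big\|\sum_{j=1}^M\Lambda^\sigma_{\kappa_j}f_j\Big\|_{\sigma,q}\le(1+\eps)\big\|\{\|f_j\|_{\sigma,q}\}\big\|_{\ell_q}
\]
for all $M\in\N$ and $f_1,\dots,f_M\in\mathcal F$.
\end{prop}

\begin{proof}
Fix $H,R>0$. We claim that
\begin{equation}\label{eq:two}
\lim_{\kappa\to\infty}\|f+\Lambda^\sigma_\kappa g\|_{\sigma,q}=\big\|(\|f\|_{\sigma,q},\|g\|_{\sigma,q})\big\|_{\ell_q},
\end{equation}
uniformly for $f,g$ that vanish outside $B_R$ and satisfy $|f|,|g|\le H$. Write $g_\kappa=\Lambda^\sigma_\kappa g$ and
\[
F_\kappa=f\chi_{\Sigma\setminus B_{R/\kappa}}+g_\kappa\chi_{\{|g_\kappa|>H\}}.
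\]
We have $|f+g_\kappa-F_\kappa|\le2H\chi_{B_{R/\kappa}}$ and $\mu(B_{R/\kappa})\to0$, so it suffices to prove \eqref{eq:two} with $F_\kappa$ in place of $f+g_\kappa$. For $\tau\ge H$,
\[
(F_\kappa)_*(\tau)=(g_\kappa)_*(\tau)\qquad\text{and}\qquad f_*(\tau)=0,
\]
while for $\tau<H$,
\[
|(F_\kappa)_*(\tau)-f_*(\tau)|\le\mu(B_{R/\kappa})\qquad\text{and}\qquad(g_\kappa)_*(\tau)\le\mu(B_{R/\kappa}).
\]
The claim follows by splitting the integral (or supremum) over $\tau$ in \eqref{eq:lorentz} at $H$, because $\|g_\kappa\|_{\sigma,q}=\|g\|_{\sigma,q}$.

Choose $\eps_j>0$ with $\prod_j(1+\eps_j)\le1+\eps$, and suppose that $\kappa_1,\dots,\kappa_j$ have been fixed. Consider the pairs $(f,g)$ with $f\in\sum_{i\le j}\Lambda^\sigma_{\kappa_i}\mathcal F$ and $g\in\mathcal F$ for which the right-hand side of \eqref{eq:two} equals $1$. They form a bounded subset of a finite-dimensional space, so the claim applies to them uniformly. By homogeneity, for all large $\kappa_{j+1}$ and all pairs from these two spaces, $\|f+\Lambda^\sigma_{\kappa_{j+1}}g\|_{\sigma,q}$ is within the factor $1+\eps_j$ of the right-hand side of \eqref{eq:two}. Induction completes the proof.
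\end{proof}

We can now determine the order of the Bernstein numbers.

\begin{thm}\label{thm:main}
Assume \eqref{eq:par}, let $E$ be the embedding \eqref{eq:E}, and set $\gamma=1/q-1/r$. Then
\begin{equation}\label{eq:main}
b_n(E)\approx\max_{1\le N\le n}\Big(\frac Nn\Big)^{\gamma}\big(N\omega(N)\big)^{-m/D}\qquad\text{for every }n\in\N.
\end{equation}
In particular, $E$ is finitely strictly singular if and only if $q<r$. Furthermore, $b_n(E)\ge n^{-\gamma}\|E\|$ for every $n$, and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}n^\gamma b_n(E)=\sup_{n\in\N}n^\gamma b_n(E).
\end{equation}
This limit is finite if and only if $\sup_NN^\gamma\delta_N^m<\infty$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:main} is $\Phi_{\gamma,m}(n)$. We first show that
\begin{equation}\label{eq:super}
b_{MN}(E)\ge M^{-\gamma}b_N(E)\qquad\text{for all }M,N\in\N.
\end{equation}
Let $X\subseteq\DD^m$ be an $N$-dimensional space on which $\|u\|_{p^*,r}\ge\lambda\|\nabla^mu\|_{p,q}$, where $\lambda>0$. Apply Proposition~\ref{prop:dilations} to $X$ in $L^{p^*,r}$ and to $\nabla^mX$ in $L^{p,q}$, with a common sequence $\{\kappa_j\}$. Let $u=\sum_{j=1}^M\Lambda^{p^*}_{\kappa_j}u_j$ with $u_j\in X$. Using \eqref{eq:scale} and the inequality $\|c\|_{\ell_r}\ge M^{-\gamma}\|c\|_{\ell_q}$ for $c\in\R^M$, we obtain
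\begin{equation}\label{eq:sum}
\|u\|_{p^*,r}\ge\frac{\lambda M^{-\gamma}}{1+\eps}\big\|\{\|\nabla^mu_j\|_{p,q}\}\big\|_{\ell_q}\ge\frac{\lambda M^{-\gamma}}{(1+\eps)^2}\|\nabla^mu\|_{p,q}.
\end{equation}
The first inequality also shows that these functions $u$ form a space of dimension $MN$. This proves \eqref{eq:super}.

Taking $N=1$ gives $b_n(E)\ge n^{-\gamma}\|E\|$. Taking $M=\lceil n/N\rceil$ gives
\begin{equation}\label{eq:ceil}
b_n(E)\ge\lceil n/N\rceil^{-\gamma}b_N(E).
\end{equation}
Hence $\liminf_nn^\gamma b_n(E)\ge N^\gamma b_N(E)$ for every $N$, which proves \eqref{eq:limit}.

Next, we show that $b_N(E)\gtrsim\delta_N^m$. By Proposition~\ref{prop:packing}, there are disjoint balls $B(x_i,1)$, $i=1,\dots,N$, centered in $\Sigma$ and of total measure $T\lesssim\delta_N^{-D}$. Fix $\phi\in\mathcal C^\infty_c(B_1)$ with $\phi=1$ on $B_{1/2}$, and let $u=\sum_ic_i\phi(\cdot-x_i)$ with $c_i\in\R$. Then
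\[
|\nabla^mu|\lesssim\sum_{i=1}^N|c_i|\chi_{B(x_i,1)}\qquad\text{and}\qquad|u|\ge\sum_{i=1}^N|c_i|\chi_{B(x_i,1/2)}.
\]
By \eqref{eq:doubling}, the distribution function of the first sum is at most $2^D$ times that of the second. So $\|\nabla^mu\|_{p,q}\lesssim\|u\|_{p,q}$. Since $u^*$ vanishes on $[T,\infty)$,
\[
\|u\|_{p,q}\le\|t^{\frac mD-\frac1q}\|_{L^q(0,T)}\|u\|_{p^*,\infty}\lesssim T^{m/D}\|u\|_{p^*,r}\lesssim\delta_N^{-m}\|u\|_{p^*,r}.
\]
Thus $b_N(E)\gtrsim\delta_N^m$. Combining this with \eqref{eq:ceil} for $N\le n$, we obtain $b_n(E)\gtrsim\Phi_{\gamma,m}(n)$.

It remains to prove the upper bound. If $q=r$, then $\Phi_{\gamma,m}(n)=\delta_1^m$, and the bound is just the boundedness of $E$. Let $q<r$, and define
\[
\frac1{p_j}=\frac1p-\frac jD,\qquad\frac1{q_j}=\frac1q-\frac{j\gamma}m,\qquad j=0,\dots,m.
\]
Then $(p_0,q_0)=(p,q)$ and $(p_m,q_m)=(p^*,r)$. Let $J$ be the number of multi-indices $\nu$ with $|\nu|<m$. Let $X\subseteq\DD^m$ be a finite-dimensional subspace with $\dim X>2Jn$.

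For $1\le j\le m$ and $|\nu|=m-j$, apply Theorem~\ref{thm:constraints}(ii) to the space $\partial^\nu X\subseteq\DD^1$, with $(p_{j-1},q_{j-1},q_j)$ in place of $(p,q,r)$. Pull the resulting system back to $X$ by $\partial^\nu$. The union of these $J$ systems has order $2Jn$. By Proposition~\ref{prop:borsuk}, it is obeyed by some $u\in X\setminus\{0\}$. This single function satisfies
\[
\|\nabla^{m-j}u\|_{p_j,q_j}\lesssim\Phi_{\gamma/m,1}(n)\,\|\nabla^{m-j+1}u\|_{p_{j-1},q_{j-1}},\qquad j=1,\dots,m.
\]
Chaining these inequalities, we get $\|u\|_{p^*,r}\lesssim\Phi_{\gamma,m}(n)\|\nabla^mu\|_{p,q}$. Hence
\[
b_{2Jn+1}(E)\lesssim\Phi_{\gamma,m}(n)\qquad\text{for every }n\in\N.
\]
Given $n>2J$, apply this with $n'=\lfloor(n-1)/(2J)\rfloor\approx n$. It yields
\[
b_n(E)\lesssim\Phi_{\gamma,m}(n')\le(n/n')^\gamma\Phi_{\gamma,m}(n)\lesssim\Phi_{\gamma,m}(n).
\]
For $n\le2J$, use $b_n(E)\le\|E\|$. This proves \eqref{eq:main}. The remaining assertions follow from \eqref{eq:main} and from $\Phi_{\gamma,m}(n)\lesssim n^{-\min\{\gamma,m/D\}}$.
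\end{proof}

Formula \eqref{eq:main} is easy to evaluate in concrete cases.

\begin{cor}\label{cor:examples}
Assume \eqref{eq:par} and set $\gamma=1/q-1/r$.
\begin{enumerate}[(i)]
\item If $\gamma\le m/D$, then $n^\gamma b_n(E)$ converges to a positive finite limit. This includes the Lebesgue case $q=p$, $r=p^*$.
\item If $w>0$ on $\overline\Sigma\setminus\{0\}$, in particular if $w\equiv1$, then $b_n(E)\approx n^{-\min\{\gamma,m/d\}}$.
\item If $\Sigma$ contains a line, then $b_n(E)\approx n^{-\min\{\gamma,m/D\}}$.
\item Let $\Sigma=(0,\infty)^d$ and $w(x)=x_1^{A_1}\cdots x_d^{A_d}$, where $A_i>0$. Let $A=\min_iA_i$, let $k$ be the number of indices with $A_i=A$, and set $\gamma_0=m(1+A)/D$. Then
\[
b_n(E)\approx\begin{cases}n^{-\gamma}&\text{if }\gamma<\gamma_0,\\ n^{-\gamma_0}\big(\log(n+1)\big)^{m(k-1)A/D}&\text{if }\gamma\ge\gamma_0.\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
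Part (i) follows from $\delta_N\lesssim N^{-1/D}$. In (ii), we have $w(x+x_0)\approx(1+|x|)^\alpha$ on $\Sigma$ by \eqref{eq:mono} and homogeneity. Hence $\omega(N)\approx N^{\alpha/d}$ and $\delta_N\approx N^{-1/d}$. In (iii), translation invariance gives $|S_\tau|=\infty$ for $\tau>w(x_0)$, so $\omega$ is bounded.

In (iv), $w(x+x_0)\approx\prod_i(1+x_i)^{A_i}$. The substitution $y_i=\log(1+x_i)$ reduces the problem to the estimate
\[
\int_{\{y\in(0,\infty)^d:\ \sum A_iy_i\le L\}}\exp\Big(\sum_iy_i\Big)\dd y\approx L^{k-1}\exp(L/A)\qquad\text{for large }L.
\]
To see it, integrate first in the $k$ variables with $A_i=A$. The result is at most a constant times $L^{k-1}\exp(L/A)\prod_{A_i>A}\exp((1-A_i/A)y_i)$, which is integrable in the remaining variables. It is comparable to this bound when the remaining variables lie in $(0,1)$. Thus $|S_\tau|\approx\tau^{1/A}(\log\tau)^{k-1}$ for large $\tau$, and $\omega(N)\approx N^A(\log(N+1))^{-(k-1)A}$. Now use \eqref{eq:main}.
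\end{proof}

\begin{rem}\label{rem:domains}
Let $\Omega\subseteq\R^d$ be any nonempty open set. As in \cite{CLY}, let $W^m_0L^{p,q}(\Omega)$ be the closure of $\mathcal C^\infty_c(\Omega)$ with respect to $\sum_{|\nu|\le m}\|\partial^\nu u\|_{p,q}$. Then, under \eqref{eq:par} with $D=d$,
\[
b_n\big(W^m_0L^{p,q}(\Omega)\to L^{p^*,r}(\Omega)\big)\approx n^{-\min\{\frac md,\,\frac1q-\frac1r\}}.
\]
The upper bound is immediate from the case $\Sigma=\R^d$, $w\equiv1$. For the lower bound, we may assume that $0\in\Omega$. The spaces constructed in the proof of Theorem~\ref{thm:main} are finite-dimensional subspaces of $\mathcal C^\infty_c(\R^d)$, and $\Lambda^{p^*}_\kappa$ maps them into $\mathcal C^\infty_c(\Omega)$ for large $\kappa$. This dilation preserves $\|u\|_{p^*,r}$ and $\|\nabla^mu\|_{p,q}$. It multiplies $\|\partial^\nu u\|_{p,q}$ by $\kappa^{|\nu|-m}$, so the lower-order terms disappear as $\kappa\to\infty$.
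\end{rem}

\begin{rem}\label{rem:sphere}
One might hope that $b_n(E)=n^{-\gamma}\|E\|$ whenever this is the correct order. An example adapted from Glaser, Grosse, and Martin \cite{GGM} shows that this is false. Let $\Sigma=\R^d$, $d\ge3$, $w\equiv1$, $m=1$, $p=q=2$, and $r=2^*$, so that $\gamma=1/d$. Let $\varsigma_d$ be the area of $\mathbb S^d$. The sharp Sobolev inequality says that $\|E\|^{-2}=\frac{d(d-2)}4\varsigma_d^{2/d}$ (see~\cite[Theorem~8.3]{LL}).

Stereographic projection identifies $u\in V^1L^2$ with $U\in H^1(\mathbb S^d)$ in such a way that the $L^{2^*}$ norms agree and $\|\nabla u\|_2^2=\int(|\nabla U|^2+\frac{d(d-2)}4U^2)$. On the $(d+2)$-dimensional space of spherical harmonics of degree at most one,
\[
\|\nabla u\|_2^2\le\frac{d(d+2)}4\int_{\mathbb S^d}U^2\le\frac{d(d+2)}4\varsigma_d^{2/d}\|u\|_{2^*}^2.
\]
Hence $b_{d+2}(E)^2\ge\frac{d-2}{d+2}\|E\|^2$. For $d=7$, this gives $b_9(E)>9^{-1/7}\|E\|$, since $5/9>9^{-2/7}$.
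\end{rem}

We turn to the quantities whose exact values can be found. The next theorem contains the main theorem of \cite{GLM} as the case $m=1$, $1\le q=r\le p$, $\alpha>0$. The proof of part (iii) is a variant of the shrinking argument used in \cite{GLM,LMOP}.

\begin{thm}\label{thm:exact}
Assume \eqref{eq:par}.
\begin{enumerate}[(i)]
\item If $q=r$, then $b_n(E)=\|E\|$ for every $n$. Moreover, for every $\lambda<\|E\|$ there is an infinite-dimensional subspace on which $\|u\|_{p^*,q}\ge\lambda\|\nabla^mu\|_{p,q}$. In particular, $E$ is not strictly singular.
\item If $1\le q=r\le p$, then $s_n(E)=\|E\|$ for every $n$ and every strict $s$-number $s$.
\item If $r<\infty$, or if $\Sigma$ contains a line, then $\beta(E)=\|E\|$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $0<\lambda<\|E\|$ and $u\in\DD^m$ with $\|\nabla^mu\|_{p,q}=1$ and $\|u\|_{p^*,r}>\lambda$.

(i) Apply \eqref{eq:sum} with $X=\R u$ and $\gamma=0$. The sequence $\{\kappa_j\}$ does not depend on $M$. So, if $\eps$ is small, the span of $\{\Lambda^{p^*}_{\kappa_j}u\}_{j=1}^\infty$ is the required subspace.

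(ii) Both spaces are now Banach spaces. Let $\sigma$ and $q'$ be the conjugate exponents of $p^*$ and $q$. The Hardy--Littlewood and H\"older inequalities give
\begin{equation}\label{eq:holder}
\int_\Sigma|fg|\dd\mu\le\|f\|_{p^*,q}\|g\|_{\sigma,q'}.
\end{equation}
By Ryff's theorem \cite[Chapter~2, Theorem~7.5]{BS}, $|u|=u^*\circ\pi$ on $\{u\ne0\}$, where $\pi$ is a measure-preserving map into $(0,\mu(\{u\ne0\}))$. The function
\[
\psi(t)=\|u\|_{p^*,q}^{1-q}\,t^{\frac q{p^*}-1}u^*(t)^{q-1}
\]
is nonincreasing on this interval, because $q\le p^*$. Let $g_0=\sgn u\cdot\psi\circ\pi$ on $\{u\ne0\}$ and $g_0=0$ elsewhere. Then $\|g_0\|_{\sigma,q'}=1$ and $\int ug_0\dd\mu=\|u\|_{p^*,q}$. Truncating $g_0$ at a high level, we obtain a bounded function $g$ with bounded support such that $\|g\|_{\sigma,q'}\le1$ and $a=\int ug\dd\mu>\lambda$.

Define $R\colon\ell_q^n\to V^mL^{p,q}(\Sigma,\mu)$ and $P\colon L^{p^*,q}(\Sigma,\mu)\to\ell_q^n$ by
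\[
Rc=\sum_{j=1}^nc_j\Lambda^{p^*}_{\kappa_j}u,\qquad Pf=\Big\{\int_\Sigma f\,\Lambda^\sigma_{\kappa_j}g\dd\mu\Big\}_{j=1}^n.
\]
If $\{\kappa_j\}$ increases fast enough, Proposition~\ref{prop:dilations} gives $\|R\|\le1+\eps$. Applied to $g$ in $L^{\sigma,q'}$ and combined with \eqref{eq:holder}, it also gives $\|P\|\le1+\eps$. The diagonal entries of the matrix of $PER$ are equal to $a$. The off-diagonal entries are bounded by
\[
C(u,g)\,\kappa_i^{D/p^*}\kappa_j^{D/\sigma}\max\{\kappa_i,\kappa_j\}^{-D},
\]
which tends to zero as $\kappa_i/\kappa_j$ tends to $0$ or to $\infty$. So we can also arrange that $\|PER-a\,\mathrm{Id}\|\le\eps$. By \eqref{eq:axioms},
\[
\lambda<a=s_n(a\,\mathrm{Id})\le s_n(PER)+\eps\le(1+\eps)^2s_n(E)+\eps.
\]
Let $\eps\to0$ and $\lambda\to\|E\|$.

(iii) Let $u$ vanish outside $B_\rho$. If $r<\infty$, set $T_j=\Lambda^{p^*}_j$. Otherwise, let $T_j$ be the translation by $jz$, where $z$ is the direction of a line in $\Sigma$. In both cases, $T_j$ is an isometry of both spaces in \eqref{eq:E}.

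For every $g\in L^{p^*,r}(\Sigma,\mu)$, the functions $T_j^{-1}g$ tend to zero in measure on $B_\rho$. In the first case, this holds because $\|\chi_{B_\rho}T_j^{-1}g\|_{p^*,r}=\|\chi_{B_{\rho/j}}g\|_{p^*,r}\to0$. In the second, it holds because $\mu(\{|g|>\tau\})<\infty$ for every $\tau>0$. By the Fatou property of the Lorentz quasinorm,
\[
\liminf_{j\to\infty}\|T_ju-g\|_{p^*,r}=\liminf_{j\to\infty}\|u-T_j^{-1}g\|_{p^*,r}\ge\|u\|_{p^*,r}>\lambda.
\]
So finitely many balls of radius $\lambda$ cannot contain all the functions $T_ju$. Hence $\beta(E)\ge\lambda$.
\end{proof}

We finish by showing that the assumption in Theorem~\ref{thm:exact}(iii) cannot be dropped. This contrasts with the unweighted embeddings of $W^{m,p}_0$ into $L^{p^*,\infty}$, which are maximally non-compact \cite{LMOP}.

\begin{prop}\label{prop:weak}
Let $\alpha>0$, $m=p=q=1$, and $r=\infty$. Then $E$ is maximally non-compact if and only if $\Sigma$ contains a line.
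\end{prop}

\begin{proof}
By Theorem~\ref{thm:exact}(iii), we may assume that $\Sigma$ contains no line. Set $\sigma=D/(D-1)=p^*$ and $I=D\mu(B_1)^{1/D}$, and let $P_w$ denote the weighted perimeter in $\Sigma$. We use two known results, valid for measurable $A\subseteq\Sigma$ with $0<\mu(A)<\infty$. The first is the isoperimetric inequality $P_w(A)\ge I\mu(A)^{1/\sigma}$ of \cite[Theorem~1.3]{CRS}, with equality for $A=B_\rho\cap\Sigma$. The second is its stability in cones without lines \cite[Theorem~1.3]{CGPRS}: if $\mu(B_\rho)=\mu(A)$, then
\begin{equation}\label{eq:stability}
\frac{\mu(A\triangle B_\rho)}{\mu(A)}\lesssim\Big(\frac{P_w(A)}{I\mu(A)^{1/\sigma}}-1\Big)^{1/2}.
\end{equation}

For $u\in\DD^1$, write $P_u(\tau)=I^{-1}\big(P_w(\{u>\tau\})+P_w(\{u<-\tau\})\big)$. Then
\begin{equation}\label{eq:iso}
P_u(\tau)\ge\mu(\{u>\tau\})^{1/\sigma}+\mu(\{u<-\tau\})^{1/\sigma}\ge u_*(\tau)^{1/\sigma}.
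\end{equation}
The coarea formula gives
\begin{equation}\label{eq:coarea}
\|u\|_{\sigma,\infty}\le\|u\|_{\sigma,\sigma}\le\int_0^\infty u_*(\tau)^{1/\sigma}\dd\tau\le\int_0^\infty P_u(\tau)\dd\tau=\frac{\|\nabla u\|_{1,1}}I.
\end{equation}
Approximating $\chi_{B_1}$ by radial functions, we see that $\|E\|=1/I$.

Suppose that $\beta(E)=\|E\|$, and let $g(x)=(\mu(B_1)|x|^D)^{-1/\sigma}$. Then $\|g\|_{\sigma,\infty}=1$ and $\Lambda^\sigma_\kappa g=g$. By our assumption, there are $u_j\in\DD^1$ with $\|\nabla u_j\|_{1,1}\le I$ whose distance in $L^{\sigma,\infty}$ from each of the three functions $0$, $g/2$, $-g/2$ exceeds $1-1/j$. These properties are preserved by $\Lambda^\sigma_\kappa$ and by a change of sign.

Since $\|u_j\|_{\sigma,\infty}\to1$, we may dilate $u_j$ so that $(u_j)_*(1)\to1$. The functions $(u_j)_*^{1/\sigma}$ are nonincreasing, so \eqref{eq:iso} and \eqref{eq:coarea} force both $(u_j)_*^{1/\sigma}$ and $P_{u_j}$ to converge to $\chi_{(0,1)}$ in $L^1(0,\infty)$. By monotonicity, $(u_j)_*(\tau)\to\chi_{(0,1)}(\tau)$ for every positive $\tau\ne1$. Passing to a subsequence, we find $\tau_0\in(0,1)$ with $P_{u_j}(\tau_0)\to1$.

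By \eqref{eq:iso} and the strict concavity of $t\mapsto t^{1/\sigma}$, the smaller of the measures of $\{u_j>\tau_0\}$ and $\{u_j<-\tau_0\}$ tends to zero. Changing signs, we may assume that it is the second one. Let $B$ be the ball centered at the origin with $\mu(B)=1$. Then \eqref{eq:stability} yields $\mu(\{u_j>\tau_0\}\triangle B)\to0$. Together with the convergence of $(u_j)_*$, this shows that $u_j\to\chi_B$ in measure. Since $\|u_j\|_{\sigma,\sigma}\le1=\|\chi_B\|_{\sigma,\sigma}$, the convergence holds in $L^\sigma(\Sigma,\mu)$, and hence in $L^{\sigma,\infty}(\Sigma,\mu)$.

Finally, $g\ge1$ on $B$, so $|\chi_B-g/2|\le g/2$ everywhere. Therefore
\[
\lim_{j\to\infty}\|u_j-g/2\|_{\sigma,\infty}=\|\chi_B-g/2\|_{\sigma,\infty}\le\frac12,
\]
which contradicts the choice of $u_j$.
\end{proof}

\end{document}
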